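\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\Sub}{{\mathcal S}_{\varepsilon}}

\begin{document}

\title[Envelopes of subsolutions]{Envelopes of subsolutions and the transcendental Grauert-Riemenschneider conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\alpha,\beta$ be nef classes on a compact complex manifold, with $\alpha^n>n\alpha^{n-1}\cdot\beta$. Guedj and Lu have shown that $\alpha-\beta$ contains a K\"ahler current exactly when the Monge-Amp\`ere volumes of the manifold are bounded from above. Their proof combines the Hermitian Calabi-Yau theorem with a duality argument involving Gauduchon metrics.

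We give a short proof which needs neither. The current is a decreasing limit of explicit envelopes, which we study by elementary means. On a K\"ahler manifold the same limit also yields the volume bound recently obtained by Tosatti.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A compact complex manifold carrying a semi-positive line bundle with positive top self-intersection is Moishezon. This is the Grauert-Riemenschneider conjecture, proved by Siu \cite{Siu84} (see also \cite{Dem85}). Demailly-P\u{a}un \cite[Conjecture 0.8]{DP04} asked for an analogue for nef $(1,1)$-classes, and Boucksom-Demailly-P\u{a}un-Peternell \cite[Conjecture 10.1]{BDPP13} extended the question to differences of two such classes.

\smallskip

Throughout, $(X,\omega_X)$ is a connected compact Hermitian manifold of dimension $n$, and $dd^c=i\partial\overline\partial$. A class in $H^{1,1}_{BC}(X,\R)$ is {\it nef} if it has smooth representatives $\geq-\delta\omega_X$ for all $\delta>0$. A {\it K\"ahler current} is a closed $(1,1)$-current which is $\geq\delta\omega_X$ for some $\delta>0$. The manifold $X$ is in the {\it Fujiki class} if it is the image of a compact K\"ahler manifold under a holomorphic bimeromorphic map. Guedj and Lu introduced the quantity
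$$
v_+(\omega_X):=\sup\left\{\int_X(\omega_X+dd^cu)^n \;:\; u\in\PSH(X,\omega_X)\cap L^\infty(X)\right\},
$$
which can be infinite by a recent example of Xia-Zhang \cite{XZ26}. Our purpose is to give a simpler proof of their answer to the above conjectures \cite[Theorem C]{GL22}:

\begin{thmA}
Let $\alpha,\beta\in H^{1,1}_{BC}(X,\R)$ be nef and satisfy $\alpha^n>n\alpha^{n-1}\cdot\beta$. Then the three conditions below are equivalent:
\begin{enumerate}
\item there is a K\"ahler current in $\alpha-\beta$;
\item $v_+(\omega_X)<+\infty$;
\item $X$ is in the Fujiki class.
\end{enumerate}
\end{thmA}

The difficulty lies in $(2)\Rightarrow(1)$. The proof in \cite{GL22} follows a scheme due to Chiose \cite{Chi16}, Xiao \cite{Xiao15} and Popovici \cite{Pop16}. If there is no K\"ahler current, Lamari's Hahn-Banach lemma \cite{Lam99} provides a sequence of Gauduchon metrics. For each of them one solves a Monge-Amp\`ere equation by the theorem of Tosatti-Weinkove \cite{TW10}, the Hermitian version of Yau's theorem, and a Cauchy-Schwarz inequality leads to a contradiction. Tosatti's proof \cite{Tos26} of the sharp lower bound for the volume of $\alpha-\beta$, when $X$ is K\"ahler, also rests on Yau's theorem and on duality. A heat kernel approach has been developed in \cite{LMMQ26}, for manifolds already known to be in the Fujiki class and under further hypotheses.

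\smallskip

We construct the current directly. Given two Hermitian forms $\omega,\eta$, which need not be closed, we write $\omega_u:=\omega+dd^cu$ and consider, for $\e>0$,
$$
\f_\e:=\sup\left\{u \text{ bounded and quasi-psh}\;:\; u\leq0 \ \text{ and } \ \omega_u\geq e^{\e u}\eta\right\}.
$$
Very negative constants are competitors, so $\f_\e$ is bounded. The idea is that where $\f_\e<0$, the least eigenvalue of $\omega_{\f_\e}$ with respect to $\eta$ must be $e^{\e\f_\e}<1$, since otherwise $\f_\e$ could be pushed up. This forces $\omega_{\f_\e}^n\leq n\,\omega_{\f_\e}^{n-1}\wedge\eta$ there. If the total masses satisfy the opposite strict inequality, $\f_\e$ has to vanish somewhere. The functions $\f_\e$ then cannot escape to $-\infty$ as $\e\to0$, and we obtain:

\begin{thmB}
Let $\omega,\eta$ be Hermitian forms on $X$ such that
$$
m:=\inf\left\{\int_X\left(\omega_u^n-n\,\omega_u^{n-1}\wedge\eta\right)\;:\;u\in\PSH(X,\omega)\cap L^\infty(X)\right\}>0.
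$$
Then, as $\e\searrow0$, the functions $\f_\e$ decrease to a quasi-psh function $\p\leq0$ with
$$
\omega+dd^c\p\geq\eta
\qquad\text{and}\qquad
\int_{\{\p=0\}\cap\{\omega\geq\eta\}}(\omega-\eta)^n\geq m.
$$
\end{thmB}

The implication $(2)\Rightarrow(1)$ follows by applying this to small perturbations of $\alpha$ and $\beta$. Its proof uses only textbook properties of psh functions and of Bedford-Taylor products, together with Rademacher's theorem. No Monge-Amp\`ere equation is solved, even locally, and no result of \cite{GL22} is used. For $(1)\Rightarrow(3)$ we quote, as Guedj and Lu do, the classical characterization of the Fujiki class by K\"ahler currents \cite{DP04}. The integral bound in Theorem B is not needed for Theorem A, but it gives Tosatti's inequality in a few lines (Corollary \ref{cor:vol}).

\smallskip

Several ingredients are borrowed. Perron's method for the least eigenvalue of the Hessian is a standard example in the theory of Harvey-Lawson \cite{HL09}, and exponential factors are a familiar device in the study of envelopes \cite{EGZ11,Ber19}. The regularity argument of Lemma \ref{lem:reg} is that of Bedford-Taylor \cite{BT76}, adapted to our inequality. Proposition \ref{pro:key} is modelled on the fact that the Monge-Amp\`ere measure of a psh envelope lives on the contact set (see \cite{GLZ19} and \cite[Theorem B]{GL22}); such envelopes were used by Witt Nystr\"om \cite{WN19} to prove the Morse inequality on projective manifolds. The two mass estimates in Section \ref{sec:A} are essentially those of \cite{GL22}. What is new, to our knowledge, is the use of $\f_\e$ in place of the Calabi-Yau theorem and duality.

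\section{Envelopes of subsolutions}

In this section and the next one, $\omega$ and $\eta$ are Hermitian forms on $X$.

\subsection{Monge-Amp\`ere measures}

A function is quasi-psh if it is locally psh up to a smooth function, and $\omega$-psh if moreover $\omega_u\geq0$. For smooth real $(1,1)$-forms $\theta_j$ and bounded quasi-psh functions $u_j$, the measure $\bigwedge_{j=1}^n(\theta_j+dd^cu_j)$ is defined by multilinearity from the Bedford-Taylor product. We use the following standard properties (see \cite{BT82}, \cite[Chapter 3]{GZ17}, and \cite{DK12} for non closed forms):
\begin{itemize}
\item it is positive if each factor is, and it does not charge proper analytic subsets;
\item it is weakly continuous along uniformly bounded decreasing sequences of $\omega$-psh functions;
\item it is the pointwise product if the $u_j$ are locally ${\mathcal C}^{1,1}$;
\item its total mass on $X$ is $\int_X\theta_1\wedge\dots\wedge\theta_n$ if the $\theta_j$ are closed (Stokes theorem).
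\end{itemize}

\subsection{Basic properties}

We fix $\e>0$ and an open set $U\subseteq X$.

\begin{defi}
We let $\Sub(U)$ be the set of bounded quasi-psh functions $u$ on $U$ such that
$$
\omega+dd^cu\geq e^{\e u}\eta
$$
in the sense of currents. For $g$ bounded and continuous on $U$, we set
$$
P_U(g):=\sup\{u\in\Sub(U)\;:\;u\leq g\}.
$$
\end{defi}

Elements of $\Sub(U)$ are $\omega$-psh. All sufficiently negative constants belong to $\Sub(U)$, so $P_U(g)$ is bounded. The usual properties of Perron envelopes hold:

\begin{lem}\label{lem:perron}
\text{ }
\begin{enumerate}
\item The set $\Sub(U)$ is stable under maxima and under uniformly bounded decreasing limits, and it contains $P_U(g)$.
\item Let $V\subseteq U$ be open and let $v\in\Sub(V)$ satisfy $v\leq g$. If $v\leq P_U(g)$ outside a compact subset of $V$, then $v\leq P_U(g)$ on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Stability under maxima is Kato's inequality, whose proof we recall. Let $u,v\in\Sub(U)$ and set $F(u):=e^{\e u}\eta-\omega$. In a chart, the convolutions $u_r=u*\rho_r$ satisfy $dd^cu_r\geq F(u)*\rho_r$, and likewise for $v$. For $\tau>0$ the function $M(s,t)=\tau\log(e^{s/\tau}+e^{t/\tau})$ is convex and increasing in both variables, hence
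$$
dd^cM(u_r,v_r)\geq \partial_sM(u_r,v_r)\,F(u)*\rho_r+\partial_tM(u_r,v_r)\,F(v)*\rho_r .
$$
Let $r\to0$, then $\tau\to0$. The two weights tend to $(1,0)$, $(0,1)$ or $(\frac12,\frac12)$, according as $u>v$, $u<v$ or $u=v$. Dominated convergence gives $dd^c\max(u,v)\geq F(\max(u,v))$.

If $(u_k)$ is a uniformly bounded monotone sequence in $\Sub(U)$, the upper semi-continuous regularization $(\lim u_k)^*$ is $\omega$-psh and equals $\lim u_k$ almost everywhere (everywhere in the decreasing case). It lies in $\Sub(U)$ by dominated convergence. By Choquet's lemma and stability under maxima, $P_U(g)^*$ is of this form. It is $\leq g$ since $g$ is continuous, hence it equals $P_U(g)$. This proves (1).

For (2), the function equal to $\max(v,P_U(g))$ on $V$ and to $P_U(g)$ elsewhere belongs to $\Sub(U)$ and is $\leq g$. It is therefore $\leq P_U(g)$.
\end{proof}

\subsection{Envelopes in a polydisc}

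Let $D$ be the unit polydisc of a chart defined near $\overline D$.

\begin{lem}\label{lem:reg}
Let $g$ be smooth near $\overline D$ and set $u=P_D(g)$. Then $u$ is locally ${\mathcal C}^{1,1}$ in $D$. At almost every point of $\{u<g\}$, the least eigenvalue of $\omega_u$ with respect to $\eta$ is $e^{\e u}$.
\end{lem}

\begin{proof}
{\it Step 1: regularity.} For $a\in D$, the map
$$
\Phi_a(z):=\left(\frac{a_j-z_j}{1-\overline{a}_jz_j}\right)_{1\leq j\leq n}
$$
is an involution of $\overline D$ exchanging $0$ and $a$. Let $a$ vary in a compact subset of $D$ and let $h\in\C^n$ be small. The automorphism $T_h:=\Phi_{a+h}\circ\Phi_a$ of $D$ depends smoothly on $(a,h,z)$ up to the boundary in $z$, and
$$
T_0={\rm Id},\qquad T_h(a)=a+h.
$$
We view real $(1,1)$-forms as Hermitian quadratic forms in $\xi\in\C^n$, with $dd^c|z|^2(\xi)=|\xi|^2$. Apply Taylor's formula in $h$ to the smooth functions $g\circ T_h$, $T_h^*\omega(\xi)$ and $\log T_h^*\eta(\xi)$, for $z\in\overline D$ and $|\xi|=1$. The first order terms cancel when we average over $\pm h$, so there is $C>0$, independent of $a$ and $h$, such that
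\begin{align}
\tfrac12\left(g\circ T_h+g\circ T_{-h}\right)&\leq g+C|h|^2,\label{eq:g}\\
\tfrac12\left(T_h^*\omega+T_{-h}^*\omega\right)&\leq\omega+C|h|^2dd^c|z|^2,\label{eq:om}\\
\left(T_h^*\eta(\xi)\cdot T_{-h}^*\eta(\xi)\right)^{1/2}&\geq e^{-\e C|h|^2}\eta(\xi).\label{eq:eta}
\end{align}
Set
$$
v:=\tfrac12(u\circ T_h+u\circ T_{-h}),\qquad w:=v+C|h|^2(|z|^2-n-1).
$$
Then $w\leq v-C|h|^2\leq g$ by \eqref{eq:g}. Moreover
\begin{align*}
\omega+dd^cw&\geq\tfrac12\left(T_h^*\omega_u+T_{-h}^*\omega_u\right)\\
&\geq\tfrac12\left(e^{\e u\circ T_h}\,T_h^*\eta+e^{\e u\circ T_{-h}}\,T_{-h}^*\eta\right)
\geq e^{\e(v-C|h|^2)}\eta\geq e^{\e w}\eta,
\end{align*}
where we have used successively \eqref{eq:om}, the fact that $u\in\Sub(D)$, and the arithmetic-geometric mean inequality together with \eqref{eq:eta}. Thus $w\leq u$. At the point $a$ this yields
$$
u(a+h)+u(a-h)-2u(a)\leq2(n+1)C|h|^2.
$$
The second derivatives $\partial_e^2u$ in all real unit directions $e$ are therefore locally bounded from above, as distributions. Their sum over an orthonormal basis is bounded from below, as $u$ is $\omega$-psh. Hence each of them is locally bounded. Since a quasi-psh function is determined by its values almost everywhere, $u$ is locally ${\mathcal C}^{1,1}$.

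\smallskip

\noindent{\it Step 2: the least eigenvalue.} By Rademacher's theorem applied to $\nabla u$, at almost every point $x$ the function $u$ has a second order Taylor polynomial $p$, and $\omega_u=\omega+dd^cp\geq e^{\e u}\eta$ at $x$. Suppose that $u(x)<g(x)$ and that $\omega+dd^cp-e^{\e u}\eta$ is positive definite at $x$. Fix $t>0$ so small that it remains so after subtracting $2t\,dd^c|z|^2$, and set
$$
q:=p-2t|z-x|^2+tr^2.
$$
If $r>0$ is small enough then, by continuity, $q\leq g$ and $\omega+dd^cq\geq e^{\e q}\eta$ on the ball $\{|z-x|<r\}$. On its boundary $q=p-tr^2<u$, because $u=p+o(r^2)$ there. Lemma \ref{lem:perron}(2) gives $q\leq u$ on the ball, which contradicts $q(x)=u(x)+tr^2$.
\end{proof}

\section{Construction of positive currents}

The function $\f_\e$ of the introduction is $P_X(0)$. We let $\mu$ denote the finite positive measure
$$
\mu:={\bf 1}_{\{\omega\geq\eta\}}(\omega-\eta)^n.
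$$

\subsection{The Monge-Amp\`ere measure of the envelope}

\begin{prop}\label{pro:key}
For every $\e>0$, the function $\f=\f_\e$ satisfies
$$
\omega_\f^n-n\,\omega_\f^{n-1}\wedge\eta\leq{\bf 1}_{\{\f=0\}}\,\mu .
$$
\end{prop}

\begin{proof}
It suffices to prove this on $D':=\frac12D$, for any polydisc $D$ as above.

\smallskip

\noindent{\it Step 1: approximation by local envelopes.} Choose a smooth function $0\leq\chi\leq1$ with $\chi=0$ on $D'$ and $\chi=1$ near $\partial D$. Since $\f$ is upper semi-continuous, it is the decreasing limit of smooth functions $f_k$ on $X$. We claim that
$$
u_k:=P_D(\chi f_k)
$$
decreases to $\f$ on $D$. As $\f\leq0$ we have $\f\leq\chi\f\leq\chi f_k$, hence $\f\leq u_k$. So $u_k$ decreases to some $u\in\Sub(D)$ with $\f\leq u\leq\chi\f$. In particular $u\leq0$ on $D$ and $u=\f$ near $\partial D$. Lemma \ref{lem:perron}(2) gives $u\leq\f$, proving the claim.

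\smallskip

\noindent{\it Step 2: a pointwise inequality.} On $D'$ the obstacle $\chi f_k$ vanishes, so $u_k\leq0$ there. By Lemma \ref{lem:reg} we may compute almost everywhere, at points where $u_k$ is twice differentiable. If $e^{\e u_k}\leq\lambda_1\leq\dots\leq\lambda_n$ are the eigenvalues of $\omega_{u_k}$ with respect to $\eta$, then
$$
\omega_{u_k}^n-n\,\omega_{u_k}^{n-1}\wedge\eta=\Big(1-\sum_j\lambda_j^{-1}\Big)\,\omega_{u_k}^n .
$$
Where $u_k<0$ this is negative, since $\lambda_1=e^{\e u_k}<1$ by Lemma \ref{lem:reg}. Where $u_k=0$, all $\lambda_j$ are $\geq1$ and $u_k$ has a local maximum, so that $\eta\leq\omega_{u_k}\leq\omega$. At such a point
$$
\Big(1-\sum_j\lambda_j^{-1}\Big)\,\omega_{u_k}^n\leq\prod_j\big(1-\lambda_j^{-1}\big)\,\omega_{u_k}^n=(\omega_{u_k}-\eta)^n\leq(\omega-\eta)^n.
$$
Altogether,
$$
\omega_{u_k}^n-n\,\omega_{u_k}^{n-1}\wedge\eta\leq{\bf 1}_{\{u_k=0\}}\,\mu\qquad\text{on }D'.
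$$
The sets $\{u_k=0\}\cap D'$ decrease to $\{\f=0\}\cap D'$, and the left-hand side converges weakly by Step 1. We conclude by letting $k\to+\infty$.
\end{proof}

\subsection{Proof of Theorem B}

Integrating Proposition \ref{pro:key} over $X$ gives
$$
\mu(\{\f_\e=0\})\geq m\qquad\text{for all }\e>0.
$$
For $u\leq0$ the condition $\omega_u\geq e^{\e u}\eta$ gets stronger as $\e$ decreases. Hence $\f_\e$ decreases, as $\e\searrow0$, to a function $\p\leq0$, and the sets $\{\f_\e=0\}$ decrease to $\{\p=0\}$. Thus
$$
\mu(\{\p=0\})\geq m>0.
$$
In particular $\p\not\equiv-\infty$, so $\p$ is $\omega$-psh, it is finite almost everywhere, and $\f_\e\to\p$ in $L^1(X)$. Letting $\e\to0$ in
$$
\omega+dd^c\f_\e\geq e^{\e\f_\e}\eta\geq e^{\e\p}\eta,
$$
we obtain $\omega+dd^c\p\geq\eta$ by dominated convergence. \qed

\section{Transcendental Morse inequalities}

\subsection{Proof of Theorem A}\label{sec:A}

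\noindent{\it $(2)\Rightarrow(1)$.} Fix smooth closed forms $\theta\in\alpha$, $\theta'\in\beta$, and $c>0$ with $\theta+\theta'+4\omega_X\leq c\,\omega_X$. Let $0<\delta\leq1$. As $\alpha$ and $\beta$ are nef, there are smooth functions $f,f'$ such that
\begin{equation}\label{eq:forms}
\omega:=\theta+\delta\omega_X+dd^cf
\qquad\text{and}\qquad
\eta:=\theta'+2\delta\omega_X+dd^cf'
\end{equation}
are Hermitian forms. If $u$ is bounded and $\omega$-psh, then
$$
0\leq\omega_u+\eta+\omega_X\leq c\,\omega_X+dd^c(u+f+f').
$$
Taking $n$-th powers we infer, whenever $p+q+r=n$,
\begin{equation}\label{eq:mixed}
0\leq\int_X\omega_u^p\wedge\eta^q\wedge\omega_X^r\leq c^n\,v_+(\omega_X).
\end{equation}
On the other hand, Stokes theorem gives
$$
\alpha^n-n\alpha^{n-1}\cdot\beta=\int_X(\omega_u-\delta\omega_X)^n-n\int_X(\omega_u-\delta\omega_X)^{n-1}\wedge(\eta-2\delta\omega_X).
$$
We expand in powers of $\delta$ and bound the terms containing $\delta$ by \eqref{eq:mixed}:
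$$
\int_X\left(\omega_u^n-n\,\omega_u^{n-1}\wedge\eta\right)\geq\alpha^n-n\alpha^{n-1}\cdot\beta-C_n\,c^n\,v_+(\omega_X)\,\delta,
$$
where $C_n$ depends only on $n$. The right-hand side does not depend on $u$, and is positive for $\delta$ small. Theorem B then provides a quasi-psh function $\p$ with $\omega+dd^c\p\geq\eta$, that is,
$$
\theta-\theta'+dd^c(\p+f-f')\geq\delta\omega_X .
$$
This is a K\"ahler current in $\alpha-\beta$.

\smallskip

\noindent{\it $(1)\Rightarrow(3)$.} Any compact complex manifold carrying a K\"ahler current is in the Fujiki class, by \cite[Theorems 0.7 and 3.4]{DP04}. (One regularizes the current and resolves its singularities.)

\smallskip

\noindent{\it $(3)\Rightarrow(2)$.} Let $\pi:Y\to X$ be holomorphic and bimeromorphic, with $Y$ compact K\"ahler, and choose a K\"ahler form $\omega_Y\geq\pi^*\omega_X$. For a bounded $\omega_X$-psh function $u$, since the measures involved do not charge proper analytic subsets,
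\begin{align*}
\int_X(\omega_X+dd^cu)^n&=\int_Y(\pi^*\omega_X+dd^c(u\circ\pi))^n\\
&\leq\int_Y(\omega_Y+dd^c(u\circ\pi))^n=\int_Y\omega_Y^n .
\end{align*}
Hence $v_+(\omega_X)<+\infty$. \qed

\begin{rem}
Theorem B also covers the extension to non closed nef forms $\theta,\theta'$ stated at the end of \cite{GL22}. In the notation of that paper, the forms \eqref{eq:forms} satisfy
$$
m\geq\hat v_-(\theta)-n\,v_+(\theta+2\delta\omega_X,\dots,\theta+2\delta\omega_X,\theta'+2\delta\omega_X).
$$
If $\hat v_-(\theta)>n\,\hat v_+(\theta,\dots,\theta,\theta')$, this is positive for small $\delta$, so that $\theta-\theta'+dd^c\rho\geq\delta\omega_X$ for some quasi-psh $\rho$. Demailly's regularization theorem then allows one to take $\rho$ with analytic singularities, after shrinking $\delta$.
\end{rem}

\subsection{The volume bound}

We finally recover the main result of \cite{Tos26}. Assume that $X$ is K\"ahler. We use two facts, which played no role above.
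\begin{itemize}
\item The volume is continuous on $H^{1,1}(X,\R)$ \cite{Bou02}, and ${\rm Vol}(\gamma)\geq\int_X\langle T^n\rangle$ for each closed positive current $T\in\gamma$, where $\langle T^n\rangle$ is the non-pluripolar product \cite{BEGZ10}.
\item If $\theta$ is a smooth closed real $(1,1)$-form and $\p\leq0$ is $\theta$-psh, then $\langle(\theta+dd^c\p)^n\rangle$ and $\theta^n$ coincide on $\{\p=0\}$ \cite{DNT21}.
\end{itemize}

\begin{coro}[Tosatti]\label{cor:vol}
Nef classes $\alpha,\beta$ on a compact K\"ahler manifold satisfy ${\rm Vol}(\alpha-\beta)\geq\alpha^n-n\alpha^{n-1}\cdot\beta$.
\end{coro}

\begin{proof}
We may assume that the right-hand side is positive and, by continuity, that $\alpha$ and $\beta$ contain K\"ahler forms $\omega$ and $\eta$. Theorem B applies, with $m=\alpha^n-n\alpha^{n-1}\cdot\beta$ by Stokes theorem. Setting $\theta=\omega-\eta$, we get
$$
{\rm Vol}(\alpha-\beta)\geq\int_X\langle(\theta+dd^c\p)^n\rangle\geq\int_{\{\p=0\}\cap\{\theta\geq0\}}\theta^n\geq m. \qedhere
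$$
\end{proof}

\end{document}
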